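\documentclass[12pt,technote,onecolumn]{IEEEtran}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{cite}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Tr}{\mathrm{Tr}}

\begin{document}

\title{Bent Partitions Without Large Affine Subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A bent partition of an $n$-dimensional vector space over $\F_p$ is a partition for which every balanced assignment of values to its sets gives a bent function. All known bent partitions of depth greater than $4$ arise from normal bent partitions, so that one of their sets contains an affine subspace of dimension $\frac n2$. In this paper, we show that no affine subspace of dimension proportional to $n$ is needed. For every prime power $p^m\geq 5$, we construct bent partitions of depth $p^m$ which do not arise from normal ones, for $n=4m$ and for every even $n\geq 6m$. Our main result is that for every prime $p$, every $m\geq1$ and all sufficiently large even $n$, there is a bent partition of depth $p^m$ such that no generated bent function is affine on an affine subspace of dimension at least $n2^{-\frac15\sqrt{\log_2 n}}=o(n)$. The proof merges several incompatible ways of modifying a bent partition into a single one, at the cost of passing to a direct power. We also obtain partitions into Latin square type partial difference sets which are far from LP-packings, and $s$-plateaued partitions whose generated functions have neither nonzero linear structures nor large affine restrictions.
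\end{abstract}

\section{Introduction}

Bent partitions were introduced by Anbar and Meidl \cite{AM} in order to isolate the property of spreads behind Dillon's partial spread construction \cite{Dillon}. Let $V_n^{(p)}$ be an $n$-dimensional vector space over $\F_p$ and let $p\mid K$. A partition $\Gamma=\{A_i,1\leq i\leq K\}$ of $V_n^{(p)}$ is a \emph{bent partition of depth $K$} if every function that is constant on each $A_i$, and takes each value of $\F_p$ on $\frac Kp$ of these sets, is bent. Such functions are said to be \emph{generated} by $\Gamma$. The depth is always a power of $p$ \cite{Wu,WWF}. Wang, Wei, Fu, Li and Li \cite{Plat} extended the notion to $s$-plateaued partitions. In \cite{Plat,WRBP}, they also proved that bent partitions of depth $p^{n/2}$ come from spreads, under a symmetry or a regularity assumption and apart from small exceptions.

A basic question is how much of the linear structure of a spread every bent partition has to retain. Many bent partitions other than spreads have been found (see e.g. \cite{MP21,AM,AKM,WFW,AFKMWW,KP}). However, as recorded recently by Kholosha and Pal \cite{KP}, all known examples of depth $K>4$ arise from \emph{normal} bent partitions. In particular, one of their sets contains an affine subspace of dimension $\frac n2$, the largest dimension possible. Jedwab and Li \cite{JL} observed a similar phenomenon for packings of Latin square type partial difference sets, and built the subgroup into their definition of an LP-packing. The depths $3$ and $4$ are exceptional, because every ternary bent function and every vectorial Boolean bent function with two output bits gives a bent partition \cite{AAKM,AFKMWW}. For a single bent function, the corresponding question goes back to Dobbertin \cite{Dob}, and non-normal examples are known \cite{CDDL,CDL,MP18}. For a partition, the difficulty is that all generated functions have to be bent simultaneously.

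In this paper, we show that a bent partition of any given depth can lose almost all of this linear structure. First, for every prime power $K=p^m\geq5$, we give bent partitions of depth $K$ that do not arise from normal ones, for $n=4m$ and for all even $n\geq6m$ (Theorem \ref{thm1}). Second, and this is our main result, for every $p$ and $m$ and all large even $n$ we obtain a bent partition of depth $p^m$ for which every affine subspace on which a generated function is affine has dimension less than
\begin{equation*}
\Delta(n)=n\,2^{-\frac15\sqrt{\log_2n}}=o(n)
\end{equation*}
(Theorem \ref{thm2}). Hence not even a subspace of dimension $\varepsilon n$ is forced, for any $\varepsilon>0$. All our examples belong to the most regular class of bent partitions: they come from vectorial dual-bent functions, and their sets are partial difference sets. The proof of Theorem \ref{thm2} uses random choices, and we do not claim that $\Delta(n)$ is optimal.

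The paper proceeds as follows. Section II fixes the notation and collects basic facts. Section III contains the examples of small dimension. In Section IV, we introduce admissible signs, which describe ways of modifying a bent partition, and we exhibit many of them for the Desarguesian spread. In Section V, we merge these signs, prove the main theorem, and apply it to partial difference sets and $s$-plateaued partitions. Section VI closes with some open questions.

\section{Preliminaries}

\subsection{Some notations}
\begin{itemize}
\item $p$ is a prime, $m\geq1$, $K=p^m$, and $\zeta_p=e^{2\pi\sqrt{-1}/p}$.
\item $\Tr_m^{\ell}$ is the trace from $\F_{p^\ell}$ to $\F_{p^m}$. We put $0^{-1}=0$.
\item Each space carries a nondegenerate symmetric bilinear form $\langle\,,\rangle$. On $\F_{p^\ell}$ it is $\Tr_1^\ell(ax)$, and on a direct product it is the sum of the forms on the factors. The orthogonal space of a subspace $W$ is $W^\perp$.
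\item A \emph{flat} is an affine subspace over $\F_p$. A space of dimension $n\geq1$ has at most $p^{n(n+1)}\leq p^{2n^2}$ flats.
\item $\delta_S$ is the indicator function of $S$, $\delta_i=\delta_{\{i\}}$, and $S^*=S\setminus\{0\}$.
\item For $F:V_n^{(p)}\to\F_K$, we write $D_{F,i}=\{x:F(x)=i\}$ and $F_c=\Tr_1^m(cF)$.
\item For $\phi:V_n^{(p)}\to\mathbb{C}$, we write $\widehat\phi(a)=p^{-n/2}\sum_x\phi(x)\zeta_p^{-\langle a,x\rangle}$. If $U$ is a subspace of dimension $\frac n2$, then $\widehat{\delta_U}=\delta_{U^\perp}$.
\end{itemize}

\subsection{Some results on bent partitions}

A function $f:V_n^{(p)}\to\F_p$ is \emph{bent} if $|\widehat{\zeta_p^f}|=1$ everywhere. It is \emph{regular} if moreover $\widehat{\zeta_p^f}=\zeta_p^{f^*}$ for some $\F_p$-valued function $f^*$, which is then bent as well. A \emph{normal bent partition} \cite{AM} is a partition $\{U,A_1,\dots,A_K\}$, where $U$ is a flat of dimension $\frac n2$, such that every function that is constant on each part and takes each value on $\frac Kp$ of the $A_i$ is bent. Merging $U$ with one of the $A_i$ gives a bent partition, which is said to \emph{arise} from the normal one. We call a bent partition \emph{non-normal} if none of its sets contains a flat of dimension $\frac n2$. Such a partition does not arise from a normal bent partition.

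\begin{definition}
Let $n$ be even and $F,G:V_n^{(p)}\to\F_K$. We call $(F,G)$ a \emph{dual pair} if $F(0)=G(0)$ and $\widehat{\zeta_p^{F_c}}=\zeta_p^{G_c}$ for all $c\in\F_K^*$.
\end{definition}

In the terminology of \cite{WFW,Plat}, $F$ is then a vectorial dual-bent function satisfying Condition A. The nontrivial characters of $\F_K$ span the space of functions $\beta:\F_K\to\mathbb{C}$ with $\sum_i\beta(i)=0$. So the second condition in the definition is equivalent to
\begin{equation}\label{eq:beta}
\widehat{\beta\circ F}=\beta\circ G\quad\text{whenever }\sum_{i\in\F_K}\beta(i)=0.
\end{equation}

The next two lemmas are essentially known (see \cite{WFW,AAKM}), and we include their short proofs.

\begin{lemma}\label{lem:basic}
Let $(F,G)$ be a dual pair on $V_n^{(p)}$.

(i) $\{D_{F,i},i\in\F_K\}$ is a bent partition of depth $K$, and all generated functions are regular.

(ii) For every subspace $W$, every vector $v$ and every $\beta$ as in Eq. \eqref{eq:beta},
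\begin{equation}\label{eq:poisson}
\frac1{|W|}\sum_{x\in v+W}\beta(F(x))=p^{-n/2}\sum_{a\in W^\perp}\beta(G(a))\zeta_p^{\langle a,v\rangle}.
\end{equation}

(iii) Let $K\geq3$ and $\dim W=\frac n2$. If $F$ is constant on $v+W$, then $v\in W$, and both $F|_W$ and $G|_{W^\perp}$ are equal to $F(0)$.
\end{lemma}

\begin{proof}
Taking $\beta=\delta_i-\frac1K$ in Eq. \eqref{eq:beta} gives
\begin{equation}\label{eq:char}
\sum_{x\in D_{F,i}}\zeta_p^{-\langle a,x\rangle}=p^{n-m}\delta_0(a)+p^{\frac n2}\delta_i(G(a))-p^{\frac n2-m}.
\end{equation}
The case $a=0$ shows that every $D_{F,i}$ is nonempty. If $B:\F_K\to\F_p$ is balanced, then Eq. \eqref{eq:beta} applies to $\beta=\zeta_p^B$, which proves (i). For (ii), average the Fourier inversion formula over $v+W$.

For (iii), let $i$ be the value of $F$ on $v+W$ and take $\beta=\delta_i-\frac1K$ in Eq. \eqref{eq:poisson}. The left side is $1-\frac1K$. The right side is an average of terms of modulus $1-\frac1K$ or $\frac1K$, and $\frac1K<1-\frac1K$. Hence every term equals $1-\frac1K$. Thus $G(a)=i$ and $\langle a,v\rangle=0$ for all $a\in W^\perp$. It follows that $v\in W$ and $i=F(0)$.
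\end{proof}

For $\ell\geq1$, the Desarguesian spread of $\F_{p^\ell}^2$ consists of $U_\infty=\F_{p^\ell}\times\{0\}$ and $U_t=\{(ty,y):y\in\F_{p^\ell}\}$, $t\in\F_{p^\ell}$. The spaces $U_\infty^\perp=\{0\}\times\F_{p^\ell}$ and $U_t^\perp=\{(a,-ta):a\in\F_{p^\ell}\}$ again form a spread.

\begin{lemma}\label{lem:spread}
(i) For every $\ell\geq m$, there is a dual pair $(F,G)$ on $\F_{p^\ell}^2$ with $F=0$ on $U_\infty$ and $G=0$ on $U_\infty^\perp$.

(ii) If $(F,G)$ and $(F',G')$ are dual pairs on $V$ and $V'$, then $(F(x)+F'(z),\,G(a)+G'(b))$ is a dual pair on $V\times V'$.
\end{lemma}

\begin{proof}
Take a balanced map $\iota:\F_{p^\ell}\to\F_K$. Let $F=\iota(t)$ on $U_t^*$ and $F=0$ on $U_\infty$, and define $G$ in the same way from the orthogonal spread. If $\sum_i\beta(i)=0$, then $\beta\circ F=\beta(0)\delta_{U_\infty}+\sum_t\beta(\iota(t))\delta_{U_t}$, and the transform of this function is $\beta\circ G$. This proves (i). Part (ii) holds because the transform of a tensor product is the tensor product of the transforms.
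\end{proof}

\section{Non-normal bent partitions of small dimension}

In this section, we color the products of the members of two spreads by means of a suitable array. We first construct the array.

\begin{lemma}\label{lem:array}
Let $K\geq5$. There is an array $(a_{ij})_{0\leq i,j\leq K}$ over $\F_K$ with the following properties.

(i) The entry $a_{ij}$ is zero exactly when $(i,j)$ lies in
\begin{equation*}
Z=\{(0,2),(0,3),(1,4),(1,5),(2,0),(3,0),(4,1),(5,1)\}\cup\{(i,i):6\leq i\leq K\}.
\end{equation*}

(ii) Row $i$ consists of all elements of $\F_K$ and one further element $\rho_i$, and column $j$ consists of all elements of $\F_K$ and one further element $\rho_j'$.

(iii) $\rho_0=\rho_1=\rho_0'=\rho_1'=0$ and $\{\rho_2,\dots,\rho_K\}=\{\rho_2',\dots,\rho_K'\}=\F_K^*$.
\end{lemma}

\begin{proof}
Let $P=\{(i,i+1):2\leq i<K\}\cup\{(K,2)\}$. It has $K-1$ cells and is disjoint from $Z$. Every row and every column contains exactly two cells of $Z\cup P$. Thus the remaining cells are the edges of a $(K-1)$-regular bipartite graph, which by K\"onig's theorem is a disjoint union of $K-1$ perfect matchings. Label these matchings bijectively by $\F_K^*$, label the cells of $P$ bijectively by $\F_K^*$, and label the cells of $Z$ by $0$. Then (i)--(iii) hold.
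\end{proof}

\begin{theorem}\label{thm1}
Let $K=p^m\geq5$, and let $n=4m$ or let $n\geq6m$ be even. Then there is a dual pair $(F,G)$ on $V_n^{(p)}$ such that $\{D_{F,i},i\in\F_K\}$ is a non-normal bent partition of depth $K$.
\end{theorem}

\begin{proof}
We first treat $n=4m$. Let $E=\F_K^2$ and let $E_0,\dots,E_K$ be the members of its Desarguesian spread. With the array of Lemma \ref{lem:array}, define $F:E\times E\to\F_K$ by
\begin{equation*}
F(x,y)=\begin{cases}
a_{ij},&\text{if }x\in E_i^*,\ y\in E_j^*,\\
\rho_i,&\text{if }x\in E_i^*,\ y=0,\\
\rho_j',&\text{if }x=0,\ y\in E_j^*,\\
0,&\text{if }x=y=0.
\end{cases}
\end{equation*}
Define $G$ by the same rule from the spread $E_0^\perp,\dots,E_K^\perp$. If $\sum_i\beta(i)=0$, then $\sum_j\beta(a_{ij})=\beta(\rho_i)$, $\sum_i\beta(a_{ij})=\beta(\rho_j')$ and $\sum_i\beta(\rho_i)=\beta(0)$. Therefore
\begin{equation*}
\beta\circ F=\sum_{i,j}\beta(a_{ij})\delta_{E_i\times E_j},\qquad
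\beta\circ G=\sum_{i,j}\beta(a_{ij})\delta_{E_i^\perp\times E_j^\perp},
\end{equation*}
and $(F,G)$ is a dual pair.

Assume that $F$ is constant on a flat $W$ of dimension $2m$. By Lemma \ref{lem:basic} (iii), $W$ is a subspace and $F=0$ on $W$. Suppose that $W$ contains nonzero vectors $(x,0)$ and $(0,y)$. Then $x\in E_i^*$ and $y\in E_j^*$ with $i,j\in\{0,1\}$. But then $(x,y)\in W$ and $F(x,y)=a_{ij}\neq0$, a contradiction. So $W$ meets one of the two factors trivially.

The set $D_{F,0}$ is invariant under interchanging the two factors. We may therefore assume that $W=\{(x,\varphi(x)):x\in E\}$ for an $\F_p$-linear map $\varphi$. The positions of the zeros show that $\varphi(E_2^*)$ and $\varphi(E_3^*)$ lie in $E_0^*$, and that $\varphi(E_4^*)\subseteq E_1^*$. Since $E=E_2+E_3$, the first two inclusions give $\varphi(E)\subseteq E_0$, which contradicts the third. This settles the case $n=4m$.

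Now let $n\geq6m$ be even. Let $(F',G')$ be the dual pair of Lemma \ref{lem:spread} (i) on a space $V'$ of dimension $n-4m$, and consider its sum with $(F,G)$ on $(E\times E)\times V'$. Assume that $F(w)+F'(z)$ is constant on a flat $W$ of dimension $\frac n2$. By Lemma \ref{lem:basic} (iii), $W$ is a subspace, $F(w)+F'(z)=0$ on $W$, and $G(a)+G'(b)=0$ on $W^\perp$. Put
\begin{equation*}
W_1=\{w:(w,z)\in W\text{ for some }z\in U_\infty\}.
\end{equation*}
A vector $a$ lies in $W_1^\perp$ if and only if $(a,0)\in W^\perp+(\{0\}\times U_\infty^\perp)$, that is, if and only if $(a,b)\in W^\perp$ for some $b\in U_\infty^\perp$. Hence $F=0$ on $W_1$ and $G=0$ on $W_1^\perp$. Eq. \eqref{eq:poisson} with $v=0$ and $\beta=\delta_0-\frac1K$ now gives $|W_1^\perp|=p^{2m}$. Thus $\dim W_1=2m$, which contradicts the first part.
\end{proof}

\begin{remark}
The last step adapts the normal extension argument of Carlet, Dobbertin and Leander \cite{CDL}. The partition constructed for $n=4m$ misses normality by only one dimension, since the product of $E_i$ with a hyperplane of $E_j$ that avoids $0$ lies in a single set whenever $a_{ij}=\rho_j'$. The remaining sections deal with flats of much smaller dimension.
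\end{remark}

\section{Admissible signs}

In this section, we study the sets on which a dual pair can be modified. For $\phi:V\to\Omega$ and $x=(x_1,\dots,x_N)\in V^N$, we write $\phi^{\times N}(x)=(\phi(x_1),\dots,\phi(x_N))$. For a dual pair $(F,G)$ on $V$, we write $F^{\oplus N}(x)=\sum_iF(x_i)$ and $G^{\oplus N}(x)=\sum_iG(x_i)$. By Lemma \ref{lem:spread} (ii), these two functions form a dual pair on $V^N$.

\begin{definition}
Let $(F,G)$ be a dual pair on $V$. A function $\sigma:V\to\{\pm1\}$ is an \emph{admissible sign} for $(F,G)$ if there is $\sigma^\vee:V\to\{\pm1\}$ such that $\sigma^\vee(0)=\sigma(0)$ and
\begin{equation*}
\widehat{\sigma\zeta_p^{F_c}}=\sigma^\vee\zeta_p^{G_c}\quad\text{for all }c\in\F_K^*.
\end{equation*}
\end{definition}

The constant $1$ is admissible. The product of two admissible signs need not be admissible. Part (i) of the following proposition is a substitute for this missing property, and it is the key to our construction.

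\begin{proposition}\label{prop:product}
Let $\sigma,\sigma'$ be admissible signs for a dual pair $(F,G)$ on $V$, and let $N\geq1$.

(i) For every function $h:\{\pm1\}^N\to\{\pm1\}$,
\begin{equation*}
\tau(x)=h\big((\sigma\sigma')^{\times N}(x)\big)\prod_{i=1}^N\sigma(x_i)
\end{equation*}
is an admissible sign for $(F^{\oplus N},G^{\oplus N})$.

(ii) For every function $H:\{\pm1\}^N\to\F_K$, the functions $F^{\oplus N}+H\circ\sigma^{\times N}$ and $G^{\oplus N}+H\circ(\sigma^\vee)^{\times N}$ form a dual pair.
\end{proposition}

\begin{proof}
For $u\in\{\pm1\}$, the function $\frac12(\sigma+u\sigma')$ equals $\sigma$ where $\sigma\sigma'=u$, and it vanishes elsewhere. Hence for every complex-valued $h$,
\begin{equation}\label{eq:key}
h\big((\sigma\sigma')^{\times N}(x)\big)\prod_{i=1}^N\sigma(x_i)\zeta_p^{F_c(x_i)}
=\sum_{u\in\{\pm1\}^N}h(u)\prod_{i=1}^N\frac{\sigma(x_i)+u_i\sigma'(x_i)}2\,\zeta_p^{F_c(x_i)}.
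\end{equation}
For $c\neq0$, the transform of the right side is the same expression with $\sigma,\sigma',F$ replaced by $\sigma^\vee,\sigma'^\vee,G$. The signs $\sigma^\vee,\sigma'^\vee$ also take values in $\{\pm1\}$, so Eq. \eqref{eq:key} holds for them too. The transform of the left side is therefore
\begin{equation*}
h\big((\sigma^\vee\sigma'^\vee)^{\times N}(a)\big)\prod_{i=1}^N\sigma^\vee(a_i)\zeta_p^{G_c(a_i)}.
\end{equation*}
This gives (i). For (ii), apply the same identity to the pair of signs $(1,\sigma)$ and to $h=\zeta_p^{H_c}$. In both parts, the condition at $0$ is inherited from $\sigma,\sigma'$ and $(F,G)$.
\end{proof}

\begin{remark}
Part (ii) is a secondary construction in the spirit of Carlet's indirect sum \cite{CarSec} and of \cite[Theorem 4]{WFW}. The point of part (i) is that $\tau$ depends on both $\sigma(x_i)$ and $\sigma'(x_i)$, although it is linear in this pair for each $i$. For $N=2$, one obtains functions such as $\frac12(\sigma_1\sigma_2+\sigma_1\sigma_2'+\sigma_1'\sigma_2-\sigma_1'\sigma_2')$, where the index denotes the argument. Up to a change of variables, this is the quadratic Boolean function that Ambainis \cite{Amb} iterated to separate polynomial degree from quantum query complexity.
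\end{remark}

\begin{definition}
Let $D\geq1$ be an integer. A map defined on $V$ is \emph{$D$-evasive} if it is non-constant on every flat of dimension at least $D$.
\end{definition}

The following proposition shows that the classical partition obtained from the Desarguesian spread has enough admissible signs to nearly separate its points.

\begin{proposition}\label{prop:block}
Let $d\geq2$, $Q=K^d$ and $T=\Tr_m^{md}$. On $\F_Q^2$, the functions $F(x,y)=T(xy^{-1})$ and $G(a,b)=T(-ba^{-1})$ form a dual pair. It has admissible signs $\sigma_1,\dots,\sigma_k$, with $k\leq Kd^2+2\lceil\log_2Q\rceil$, such that $(\sigma_1,\dots,\sigma_k)$ is $2m$-evasive.
\end{proposition}

\begin{proof}
We write $S\rightsquigarrow S^\vee$ if $\widehat{\delta_S\zeta_p^{F_c}}=\delta_{S^\vee}\zeta_p^{G_c}$ for all $c\in\F_K^*$, and $S^\vee$ contains $0$ exactly when $S$ does. Since $F=0$ on $U_\infty$ and $G=0$ on $U_\infty^\perp$, we have $U_\infty\rightsquigarrow U_\infty^\perp$. We use three further families of sets.

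(a) Fix $\omega\in\F_Q$ with $T(\omega)=1$. For a coset $C$ of $\omega\F_K$ in $\F_Q$, let $S_C=\bigcup_{t\in C}U_t^*$. As $T$ maps $C$ bijectively onto $\F_K$, we have
\begin{equation*}
\delta_{S_C}\zeta_p^{F_c}=\sum_{t\in C}\zeta_p^{\Tr_1^m(cT(t))}\delta_{U_t}.
\end{equation*}
Since $G=T(t)$ on $(U_t^\perp)^*$, it follows that $S_C\rightsquigarrow\bigcup_{t\in C}(U_t^\perp)^*$.

(b) For $\lambda\in\F_Q^*$, let $M_\lambda=\F_Q\times\lambda\F_K^*$. Then
\begin{equation*}
\widehat{\delta_{M_\lambda}\zeta_p^{F_c}}(a,b)=\frac1Q\sum_{y\in\lambda\F_K^*}\zeta_p^{-\Tr_1^{md}(by)}\sum_{x\in\F_Q}\zeta_p^{\Tr_1^{md}((cy^{-1}-a)x)}.
\end{equation*}
This equals $\zeta_p^{-\Tr_1^{md}(cba^{-1})}=\zeta_p^{G_c(a,b)}$ if $a\in\lambda^{-1}\F_K^*$, and it is $0$ otherwise. Thus $M_\lambda\rightsquigarrow\lambda^{-1}\F_K^*\times\F_Q$.

(c) For $\mu\in\F_Q^*$, let $W_\mu=\{(x,y):T(\mu x)=0,\ \mu y\in\F_K\}$. It is a subspace with $Q$ elements on which $F=0$. Moreover, $G=0$ on $W_\mu^\perp=\{(a,b):a\in\mu\F_K,\ T(\mu^{-1}b)=0\}$. Thus $W_\mu\rightsquigarrow W_\mu^\perp$.

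Let $\mathcal P_1$ be the partition of $\F_Q^2$ into $U_\infty$ and the sets $S_C$, and let $\mathcal P_2$ be the partition into $U_\infty$ and the distinct sets $M_\lambda$. In each case, the corresponding sets $S^\vee$ also partition $\F_Q^2$. Summing over either partition shows that $(F,G)$ is a dual pair. It also shows that every $\{\pm1\}$-valued function that is constant on the parts of $\mathcal P_1$, or on the parts of $\mathcal P_2$, is admissible. Each partition has at most $Q$ parts. So $2\lceil\log_2Q\rceil$ admissible signs suffice to identify the parts of $\mathcal P_1$ and $\mathcal P_2$ that contain a given point.

By (c), each $1-2\delta_{W_\mu}$ is admissible as well. Let $\gamma_1,\dots,\gamma_d$ be a basis of $\F_Q$ over $\F_K$. We add to our list the signs $1-2\delta_{W_\mu}$ with $\mu=\gamma_i+\kappa\gamma_j$, where $i\neq j$ and $\kappa\in\F_K$. There are at most $Kd^2$ of them.

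Consider a set $R$ on which all signs in the list are constant. If $R\subseteq S_C\cap M_\lambda$ for some $C$ and $\lambda$, then $|R|\leq K(K-1)$. Otherwise $R\subseteq U_\infty$. For $(x,0)\in R$, put $x_i=T(\gamma_ix)$. The signs determine which of the elements $x_i+\kappa x_j$ vanish, and hence they determine $x$ up to a factor in $\F_K^*$. Thus $|R|\leq K-1$. In both cases $|R|<p^{2m}$, so $R$ is not a flat of dimension at least $2m$.
\end{proof}

\section{Bent partitions without large affine subspaces}

Proposition \ref{prop:product} (ii) uses only one admissible sign, whereas Proposition \ref{prop:block} provides many. In this section, we repeatedly halve the number of signs, while hardly changing the relative dimension of the flats that they fail to cut. We begin with a counting lemma.

\begin{lemma}\label{lem:count}
Let $\dim V=n\geq1$, let $\phi$ be a $D$-evasive map on $V$, and let $j\geq0$ be an integer. Then $\phi^{\times N}$ takes at least $2^j$ values on every flat $W\subseteq V^N$ with $\dim W\geq ND+jn$.
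\end{lemma}

\begin{proof}
We use induction on $N$. The claim is trivial for $j=0$, which is the only possibility when $N=0$. Let $N,j\geq1$, and let $P$ be the projection of $W$ to the first factor. For $x\in P$, the fiber $W_x=\{y\in V^{N-1}:(x,y)\in W\}$ is a flat of dimension $\dim W-\dim P$.

If $\dim P<D$, then $\dim W_x\geq(N-1)D+jn$, and a single fiber already gives $2^j$ values. If $\dim P\geq D$, choose $x,x'\in P$ with $\phi(x)\neq\phi(x')$. Both fibers have dimension at least $(N-1)D+(j-1)n$. So each gives at least $2^{j-1}$ values, and the two sets of values differ in the first coordinate.
\end{proof}

The union bound in the next proof is the one used to show that random functions are non-normal (see \cite{CarNorm}).

\begin{proposition}\label{prop:halve}
Let $(F,G)$ be a dual pair on a space $V$ of dimension $n$. Let $\sigma_i,\sigma_i'$, $1\leq i\leq k$, be admissible signs such that $(\sigma_1\sigma_1',\dots,\sigma_k\sigma_k')$ is $D$-evasive. Let $N,j$ be positive integers with $2^j\geq4(Nn)^2\log_2p$. Then $(F^{\oplus N},G^{\oplus N})$ has admissible signs $\tau_1,\dots,\tau_k$ whose product $\tau_1\cdots\tau_k$ is $(ND+kjn)$-evasive.
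\end{proposition}

\begin{proof}
Put $\pi_i=\sigma_i\sigma_i'$. Choose $h_1,\dots,h_k:\{\pm1\}^N\to\{\pm1\}$ independently and uniformly at random, and let
\begin{equation*}
\tau_i(x)=h_i\big(\pi_i^{\times N}(x)\big)\prod_{l=1}^N\sigma_i(x_l).
\end{equation*}
By Proposition \ref{prop:product} (i), every $\tau_i$ is admissible.

Let $W\subseteq V^N$ be a flat with $\dim W\geq ND+kjn$. By Lemma \ref{lem:count}, the map $(\pi_1^{\times N},\dots,\pi_k^{\times N})$ takes at least $2^{kj}$ values on $W$. Hence there are an index $i$ and $2^j$ points of $W$ at which $\pi_i^{\times N}$ takes distinct values. Conditionally on all the functions $h_l$ with $l\neq i$, the values of $\tau_1\cdots\tau_k$ at these points are independent and uniform. So this product is constant on $W$ with probability at most $2^{1-2^j}$. There are at most $p^{2(Nn)^2}$ flats, and $p^{2(Nn)^2}2^{1-2^j}<1$. Therefore some choice of $h_1,\dots,h_k$ works for all $W$.
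\end{proof}

\begin{proposition}\label{prop:one}
Fix $p$ and $m$. For every sufficiently large integer $d$, there is a dual pair on a space of dimension $\nu\leq2^{9(\log_2d)^2}$ which has a $D$-evasive admissible sign with $D\leq\frac{2\nu}d$.
\end{proposition}

\begin{proof}
We start from the dual pair of Proposition \ref{prop:block}, on a space of dimension $2md$. After adding constant signs, we may assume that the number of signs is $k=2^L\leq4Kd^2$, provided that $d$ is large. Put
\begin{equation*}
N=d^4,\qquad \nu=2md\,N^{L+1},\qquad j=\lceil\log_2(4\nu^2\log_2p)\rceil.
\end{equation*}
For large $d$, we have $\log_2\nu\leq\log_2(2md)+4\log_2d\cdot\log_2(8Kd^2)\leq9(\log_2d)^2$, and hence $j\leq19(\log_2d)^2$.

We apply Proposition \ref{prop:halve} a total of $L+1$ times, always with these values of $N$ and $j$. The first application uses the $k$ pairs $(\sigma_i,1)$. Suppose that an application has produced $k'\geq2$ signs whose product is $D'$-evasive. Group them into $\frac{k'}2$ pairs. The vector of the products of the pairs is also $D'$-evasive, since it determines the product of all the signs. So we can use these pairs in the next application. The numbers of pairs are thus $k,\frac k2,\dots,1$, and we end with a single $D$-evasive admissible sign on a space of dimension $\nu$.

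Consider the ratio of the evasiveness parameter to the dimension. It starts at $\frac{2m}{2md}=\frac1d$, and an application with $k'$ pairs increases it by $\frac{k'j}N$. Hence for large $d$,
\begin{equation*}
\frac D\nu\leq\frac1d+\frac{2kj}N\leq\frac1d+\frac{152K(\log_2d)^2}{d^2}\leq\frac2d.\qedhere
\end{equation*}
\end{proof}

We can now prove the main result. Recall that $\Delta(n)=n2^{-\frac15\sqrt{\log_2n}}$.

\begin{theorem}\label{thm2}
Let $p$ be a prime, $m\geq1$ and $K=p^m$. For every sufficiently large even $n$, there is a dual pair $(\Phi,\Psi)$ on $V_n^{(p)}$ with the following property: for every non-constant map $B:\F_K\to\F_p$ and every flat $W$ with $\dim W\geq\Delta(n)$, the restriction of $B\circ\Phi$ to $W$ is not affine.

In particular, $\{D_{\Phi,i},i\in\F_K\}$ is a bent partition of depth $K$, none of its sets contains a flat of dimension at least $\Delta(n)$, and no generated bent function is affine on such a flat.
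\end{theorem}

\begin{proof}
Let $d=\lfloor2^{\frac14\sqrt{\log_2n}}\rfloor$. By Proposition \ref{prop:one}, there is a dual pair $(F,G)$ on a space $V$ of even dimension $\nu\leq n^{9/16}$ with a $D$-evasive admissible sign $\sigma$, where $D\leq\frac{2\nu}d$. Put
\begin{equation*}
N=\Big\lfloor\frac{n-2m}\nu\Big\rfloor,\qquad n'=n-N\nu,\qquad j=\lceil3\log_2n\rceil.
\end{equation*}
Then $n'$ is even and $2m\leq n'<\nu+2m$.

Choose $H:\{\pm1\}^N\to\F_K$ uniformly at random, and let $\widetilde F=F^{\oplus N}+H\circ\sigma^{\times N}$. By Proposition \ref{prop:product} (ii), $\widetilde F$ belongs to a dual pair for every $H$. Fix a non-constant map $B:\F_K\to\F_p$, an affine function $\lambda:V^N\to\F_p$, and a flat $W\subseteq V^N$ with $\dim W\geq ND+j\nu$. By Lemma \ref{lem:count}, $W$ contains $n^3$ points at which $\sigma^{\times N}$ takes distinct values. The values of $\widetilde F$ at these points are independent and uniform on $\F_K$. Since $B$ is non-constant,
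\begin{equation*}
\Pr\big[B\circ\widetilde F=\lambda\text{ on }W\big]\leq\Big(1-\frac1K\Big)^{n^3}.
\end{equation*}
There are at most $p^{K+(n+1)+2n^2}$ triples $(B,\lambda,W)$. So for large $n$ we can fix $H$ such that $B\circ\widetilde F$ is not affine on $W$, for all non-constant $B$ and all flats $W$ with $\dim W\geq ND+j\nu$.

By Lemma \ref{lem:spread} (i), there is a dual pair $(F',G')$ on a space $V'$ of dimension $n'$. Define
\begin{equation*}
\Phi(x,z)=\widetilde F(x)+F'(z),\qquad x\in V^N,\ z\in V'.
\end{equation*}
By Lemma \ref{lem:spread} (ii), $\Phi$ belongs to a dual pair on a space of dimension $n$. Any flat of dimension at least $ND+j\nu+n'$ contains a flat $W\times\{z\}$ with $\dim W\geq ND+j\nu$. On this smaller flat, $B\circ\Phi$ equals $B'\circ\widetilde F$, where $B'(t)=B(t+F'(z))$. If $B$ is non-constant, then so is $B'$, and the restriction is not affine. Finally, for large $n$,
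\begin{equation*}
ND+j\nu+n'\leq\frac{2n}d+O(n^{9/16}\log n)\leq\Delta(n).
\end{equation*}
The last assertion of the theorem follows from Lemma \ref{lem:basic} (i).
\end{proof}

\begin{remark}
A function in the completed Maiorana--McFarland class is affine on a flat of dimension $\frac n2$. A function in the completed partial spread class is affine on a flat of dimension $\frac n2-1$. So for large $n$, no function generated by the partition in Theorem \ref{thm2} lies in either class. By Eq. \eqref{eq:beta}, composing $\Phi$ with any bijection from $\F_K$ to an abelian group of order $K$ gives a bent function into that group. This function is non-constant on every flat of dimension at least $\Delta(n)$.
\end{remark}

Let $q=p^{n/2}$. A subset of $V_n^{(p)}$ of size $r(q-1)$ is a regular $(q,r)$ Latin square type partial difference set if and only if all its nontrivial character sums lie in $\{-r,q-r\}$ \cite[Section 2]{JL}. An LP-packing with $K$ members partitions the complement of a subgroup of order $q$ into $K$ such sets with $r=\frac qK$. Adding the nonzero elements of the subgroup to one member gives a partition with the parameters in the following corollary. The corollary shows that these parameters force no large subgroup.

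\begin{corollary}
Let $K=p^m$, let $n$ be even and sufficiently large, and put $q=p^{n/2}$ and $r=\frac qK$. Then $V_n^{(p)}\setminus\{0\}$ can be partitioned into $K$ regular partial difference sets $P_i$, of which $K-1$ have Latin square type $(q,r)$ and one has Latin square type $(q,r+1)$, such that no $P_i$ contains a flat of dimension at least $\Delta(n)$. In particular, this partition does not come from an LP-packing.
\end{corollary}

\begin{proof}
Take $P_i=D_{\Phi,i}^*$ with $\Phi$ as in Theorem \ref{thm2}, and put $r_i=r+\delta_i(\Phi(0))$. By Eq. \eqref{eq:char} and $\Phi(0)=\Psi(0)$, we have $|P_i|=r_i(q-1)$, and all nontrivial character sums of $P_i$ lie in $\{-r_i,q-r_i\}$. The nonzero elements of a subgroup of order $q$ would contain a flat of dimension $\frac n2-1$, which is excluded for large $n$.
\end{proof}

A function $f$ is \emph{$s$-plateaued} if $|\widehat{\zeta_p^f}|$ takes values in $\{0,p^{s/2}\}$, and \emph{$s$-plateaued partitions} are defined like bent partitions with ``bent'' replaced by ``$s$-plateaued''. A vector $v$ is a \emph{linear structure} of $f$ if $f(x+v)-f(x)$ is constant. Our last result extends Theorem \ref{thm2} to such partitions.

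\begin{corollary}
Let $K=p^m>3$ and let $s$ be a positive multiple of $m$. For every sufficiently large $n$ with $n+s$ even, there is an $s$-plateaued partition of $V_n^{(p)}$ of depth $K$ such that no generated function has a nonzero linear structure, and no generated function is affine on a flat of dimension at least $2\Delta(n)$.
\end{corollary}

\begin{proof}
Fix a multiple $t>m$ of $m$ with $\frac{t+s}m\leq\frac{p^t-1}{p^m-1}$, and put $n_1=2t+s$. By \cite[Theorems 3 and 4]{Plat}, there is a function $R:\F_{p^{t+s}}\times\F_{p^t}\to\F_K$ with the following property. For every $\F_K$-valued vectorial dual-bent function $\Phi$ satisfying Condition A, the preimage sets of $R(w)+\Phi(x)$ form an $s$-plateaued partition whose generated functions have no nonzero linear structure.

Take $\Phi$ from Theorem \ref{thm2} in the even dimension $n-n_1$. For large $n$, we have $2\Delta(n)\geq n_1+\Delta(n-n_1)$. So every flat of dimension at least $2\Delta(n)$ contains a flat $\{w\}\times W$ with $\dim W\geq\Delta(n-n_1)$. On this flat, a generated function has the form $B\circ\Phi$ with $B$ non-constant. Hence it is not affine.
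\end{proof}

\section{Conclusion}

We showed that bent partitions of depth greater than $4$ need not arise from normal bent partitions. For every prime power $p^m\geq5$, there is a non-normal example of depth $p^m$ already in dimension $4m$. In large dimension, every prime power depth admits a bent partition whose generated functions are affine only on flats of dimension $o(n)$. This holds within the class of vectorial dual-bent functions satisfying Condition A, and it carries over to Latin square type partial difference sets and to $s$-plateaued partitions without linear structures.

The following questions remain open.
\begin{itemize}
\item For a fixed depth $K>4$, can $\Delta(n)$ be replaced by $n^{1-\varepsilon}$, or even by $O(\log n)$?
\item Theorem \ref{thm1} gives non-normal bent partitions of depth $p^{n/4}$. Is there one of larger depth $K>4$?
\item In all our examples, one set is larger than the others, so they are of Type I in the sense of \cite{KP}. Is there a bent partition of depth $K>4$ in which one set is smaller than the others?
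\end{itemize}

\end{document}
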